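\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\def\Oc{{\mathcal O}}
\def\P{{\mathbb P}}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Globally generated bundles with $c_1=3$]{A Short Classification of
Globally Generated Vector Bundles on $\P^n$ with $c_1=3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification of globally generated vector bundles
on $\P^n$ with $c_1=3$, due to Anghel and Manolache and, independently, to Sierra
and Ugaglia. After two known reductions, the intermediate cohomology of such a
bundle has total dimension at most one. We prove this by one induction on $n$,
starting from four points in the plane, and Horrocks' splitting criterion then
gives the list. No earlier classification of globally generated bundles or of
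surfaces and threefolds is used.
\end{abstract}

\maketitle

\section{Introduction}

We work on $\P^n$, $n\ge2$, over $\mathbb C$. We write $T$ and $\Omega$ for the
tangent and cotangent bundles, $mF$ for the direct sum of $m$ copies of $F$, and
$H^i_*(F)=\bigoplus_jH^i(F(j))$. A bundle is \emph{split} if it is a direct sum
of line bundles.

Sierra and Ugaglia \cite{SU1} classified the globally generated bundles with
$c_1\le2$. For $c_1=3$, rank two was treated by Huh \cite{Huh} and by Chiodera and
Ellia \cite{CE}. Arbitrary rank was treated by Anghel and Manolache \cite{AM} for
$n\ne3$ and by Manolache \cite{Ma} for $n=3$. The proof in \cite{AM} rests on the
classification of smooth surfaces in $\P^4$ and threefolds in $\P^5$ of small
degree, and on liaison. The independent proof of Sierra and Ugaglia \cite{SU2}
separates cases according to the first twist having a section. It uses the
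classification for $c_1\le2$, Riemann--Roch and the Schwarzenberger conditions.
Anghel, Coand\u a and Manolache \cite{ACM1} recover the result in their study of
$c_1=4$, where bundles are classified on $\P^2$ and $\P^3$ and their extensions to
higher dimension are then determined.

We give a simpler proof of the following form of the result.

\begin{theorem}
Let $E$ be a non-split globally generated vector bundle of rank $r$ on $\P^n$ with
$c_1(E)=3$. Then either $r\ge n$ and $E$ has one of the resolutions
\begin{align*}
\tag{1} 0\to\Oc(-1)\to r\Oc\oplus\Oc(2)&\to E\to0,\\
\tag{2} 0\to\Oc(-1)\to(r-1)\Oc\oplus2\Oc(1)&\to E\to0,\\
\tag{3} 0\to2\Oc(-1)\to(r+1)\Oc\oplus\Oc(1)&\to E\to0,\\
\tag{4} 0\to\Oc(-2)\to r\Oc\oplus\Oc(1)&\to E\to0,\\
\tag{5} 0\to3\Oc(-1)\to(r+3)\Oc&\to E\to0,\\
\tag{6} 0\to\Oc(-2)\oplus\Oc(-1)\to(r+2)\Oc&\to E\to0,\\
\tag{7} 0\to\Oc(-3)\to(r+1)\Oc&\to E\to0,
\end{align*}
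or one of the following holds:
\begin{align*}
\tag{8} n=2:\quad& E\cong T\oplus(r-2)\Oc,\\
\tag{9} n=4:\quad& E\cong\Omega(2)\oplus(r-4)\Oc,\\
\tag{10} n=4:\quad& 0\to T(-2)\to(r+4)\Oc\to E\to0,\quad r\ge3,\\
\tag{11} n=3:\quad& 0\to s\Oc\to\Omega(2)\oplus\Oc(1)\oplus m\Oc\to E\to0,
 \quad s,m\ge0,\\
\tag{12} n=3:\quad& 0\to T(-2)\oplus\Oc(-1)\to(r+4)\Oc\to E\to0.
\end{align*}
If $r>n$, then $E$ is an extension of a globally generated bundle of rank $n$ with
$c_1=3$ by a trivial bundle.

Conversely, every bundle in the list is globally generated with $c_1=3$. Non-split
bundles of types {\rm(1)--(7)} exist for all $r\ge n$, and of type {\rm(10)} for
all $r\ge3$.
\end{theorem}

This contains the five parts of the theorem in the arXiv version of \cite{AM},
where split bundles are also left aside. Parts (i), (ii), (iii) there are the cases
$n=2,4,5$ with $r\le n$. Part (iv) is the assertion for $r>n$, and part (v) is the
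case $n\ge5$. Type (10) with $r=3$ is the bundle called there the dual of the
Trautmann--Vetter (Tango) bundle. Type (10) with $r=4$ consists of extensions of
such bundles by $\Oc$. It has to be added to the rank four list of
\cite[Theorem~(ii)]{AM} if that list is read literally: it has
$H^2(E(-3))\cong H^3(T(-5))\ne0$, while $H^2_*$ vanishes for the rank four bundles
listed there.

The two reductions {\bf E} and {\bf F} below are those of
\cite[Lemmas 1 and 2]{SU2}. Lemma~\ref{one} is a special case of Horrocks' theory
\cite{Ho}. The multisecant argument of Lemma~\ref{space} is of the kind used in
\cite[Lemma 1.1]{ACM2}. The role of $H^2(E^\vee(-1))$ in restricting to a
hyperplane appears in \cite[Lemma 1.17]{ACM1}, and we make this group vanish by the
bilinear map lemma \cite[Lemma 5.1]{Ha}, a tool also used in \cite{ACM3}.

The simplification lies in the statement proved by induction. The closest earlier
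results, \cite[Lemmas 1.18 and 1.19]{ACM1}, lift bundles of a specified shape from
one fixed linear subspace. We use all hyperplanes at once and lift only a bound on
the total dimension of the intermediate cohomology (Lemma~\ref{lift}). Individual
bundles then appear only at the end, when the list is read off.

\section{Preliminaries}

We use four classical facts, {\bf A}--{\bf D}, and two constructions. Throughout
this list, $E$ is globally generated of rank $r$ on $\P^n$ with $c_1(E)=3$.

\begin{itemize}
\item[\bf A.] If $r>n$ or $c_r(E)=0$, a general section of $E$ vanishes nowhere
\cite[I, 4.3.1, 4.3.2]{OSS}. If $F,G$ are bundles with $F^\vee\otimes G$ globally
generated and $\rank G-\rank F\ge n$, a general map $F\to G$ is injective on every
fibre \cite[4.1]{B}.

\item[\bf B.] (Bertini; see \cite[4.1]{B} or \cite[Introduction]{ACM1}.) If
$n\le3$, then $r-1$ general sections of $E$ give an exact sequence
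\begin{equation}
\tag{$*$} 0\to(r-1)\Oc\to E\to I_Z(3)\to0,
\end{equation}
where $Z$ is smooth of pure codimension $2$ and degree $c_2(E)$, possibly empty or
disconnected.

\item[\bf C.] (Horrocks; see \cite[I, 2.3.1]{OSS}.) A vector bundle $F$ is split
if and only if the finite number
\[
\delta(F):=\sum_{0<i<n}\dim H^i_*(F)
\]
is zero.

\item[\bf D.] (Macaulay.) Let $L_1\to L_0\ne0$ be a surjection of split bundles
whose nonzero matrix entries have positive degree. Then
$\rank L_1-\rank L_0\ge n$. Indeed, the maximal minors generate a proper ideal of
height $n+1$, and a proper ideal of maximal minors has height at most
$\rank L_1-\rank L_0+1$ \cite[Theorem 2.1]{BV}.

\item[\bf E.] A basis of $H^1(E^\vee)=\operatorname{Ext}^1(E,\Oc)$ defines an
extension
\[
0\to s\Oc\to G\to E\to0 .
\]
Since $H^1(\Oc)=0$, the bundle $G$ is globally generated and $H^1(G^\vee)=0$. It
has the same Chern classes as $E$.

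\item[\bf F.] Define $K$ by the evaluation sequence
\[
0\to K\to H^0(E)\otimes\Oc\to E\to0 .
\]
Then $H^0(K)=H^1(K)=0$, and $K^\vee$ is globally generated with $c_1(K^\vee)=3$
and $c_2(K^\vee)=9-c_2(E)$.
\end{itemize}

By {\bf E} and {\bf F}, the essential case is $c_2(E)\le4$, $H^1(E^\vee)=0$.

Call a bundle \emph{almost split} if it is a direct sum of line bundles and at most
one further summand, which is a twist of $\Omega$ or of $T$. This property is
preserved by twisting and dualizing, and it implies $\delta\le1$.

\begin{lem}\label{one}
A vector bundle $F$ on $\P^n$ with $\delta(F)\le1$ and $H^i_*(F)=0$ for $1<i<n-1$
is almost split.
\end{lem}

\begin{proof}
By {\bf C} we may assume $\delta(F)=1$. After dualizing, if necessary, and twisting,
we have $H^1(F)=\mathbb C$. Take the nontrivial extension $0\to F\to L\to\Oc\to0$.
The connecting map $H^0_*(\Oc)\to H^1_*(F)$ is onto, with kernel
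$\mathfrak m=(x_0,\dots,x_n)$. Hence $\delta(L)=0$, so $L$ is split, and the free
graded module $H^0_*(L)$ maps onto $\mathfrak m$. Such a surjection is the direct
sum of a minimal one and a zero map. Thus $L=(n+1)\Oc(-1)\oplus L'$ with $L'$
split, the map to $\Oc$ is $(x_0,\dots,x_n,0)$, and $F\cong\Omega\oplus L'$.
\end{proof}

\section{Vector Bundles on $\P^2$}

\begin{lem}\label{plane}
Let $E$ be globally generated on $\P^2$ with $c_1=3$, $c_2\le4$ and
$H^1(E^\vee)=0$. Then $E$ is almost split.
\end{lem}

\begin{proof}
In $(*)$, the set $Z$ has at most four points. If it has at most one, then
$\operatorname{Ext}^1(I_Z(3),\Oc)\cong H^1(I_Z)^\vee=0$. So $I_Z(3)$ is a direct
summand of $E$, which forces $Z=\emptyset$, and $E$ is split. Assume that $Z$ has
at least two points. By Lemma~\ref{one} it suffices to prove $\delta(E)\le1$.

\smallskip
I. {\bf Twists} $j\ge-2$. No four points of $Z$ are collinear, because $I_Z(3)$ is
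globally generated. Hence $Z$ imposes independent conditions on forms of degree
$\ge2$, and $h^1(I_Z(1))\le1$. By $(*)$, $H^1(E(j))$ embeds in $H^1(I_Z(j+3))$.
Therefore $\sum_{j\ge-2}h^1(E(j))\le1$.

\smallskip
II. {\bf Twists} $j\le-3$. By Serre duality, $H^1(E(-3))=0$. For a line $L$ this
gives
\[
h^0(E_L(-2))\le h^0(E(-2))=h^0(I_Z(1))\le1 .
\]
A nonzero section of $E_L(j)$ with $j\le-3$ would give two independent sections of
$E_L(-2)$, so there is none. Thus $H^1(E(j-1))\to H^1(E(j))$ is injective for
$j\le-3$, and $H^1(E(j))=0$ for all $j\le-3$.
\end{proof}

\section{Vector Bundles on $\P^3$}

On $\P^3$ we need only one vanishing.

\begin{lem}\label{space}
Let $E$ be globally generated on $\P^3$ with $c_1=3$ and $c_2\le4$. Then
$H^2(E^\vee(-1))=0$.
\end{lem}

\begin{proof}
This group is dual to $H^1(E(-3))$, which embeds in $H^1(I_Z)$ by $(*)$. So it
vanishes unless the smooth curve $Z$ is disconnected. Dualizing $(*)$ gives a
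surjection
\[
(r-1)\Oc\to\mathcal Ext^1(I_Z(3),\Oc)=\omega_Z(1),
\]
so no component of $Z$ is a line. As $\deg Z\le4$, a disconnected $Z$ consists of
two disjoint smooth conics. Their planes are distinct and meet in a line, which
cuts $Z$ in a scheme of length $4$. Every cubic containing $Z$ then contains this
line, contradicting the global generation of $I_Z(3)$.
\end{proof}

\section{Vector Bundles on $\P^n$}

The first lemma does not involve global generation.

\begin{lem}\label{lift}
Let $F$ be a vector bundle on $\P^n$, $n\ge3$. If $F_H$ is almost split for every
hyperplane $H$, then $F$ is almost split.
\end{lem}

\begin{proof}
Let $h\ne0$ be a linear form, defining $H$. For $0<i<n$, multiplication by $h$ is
a nilpotent endomorphism of the finite-dimensional space $M^i=H^i_*(F)$. Its kernel
and cokernel have the same dimension $d_i$, and $d_i=0$ only if $M^i=0$. The
sequence $0\to F(-1)\to F\to F_H\to0$ gives
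\[
\sum_{i=1}^{n-2}(d_i+d_{i+1})=\delta(F_H)\le1 .
\]
For $1<i<n-1$ the term $d_i$ occurs twice, so $M^i=0$. Also, at most one of $M^1$
and $M^{n-1}$ is nonzero.

Suppose one of them, $M$, is nonzero, and let $M_a$ be its lowest nonzero graded
piece. We have $\dim M/hM=1$ for \emph{every} $h\ne0$. Hence $\dim M_a=1$, and
$M_{j+1}=hM_j$ for all $j\ge a$ and all $h\ne0$. In particular
$\dim M_{a+1}\le1$, so some $h\ne0$ annihilates $M_a$. It follows that $M_{a+1}=0$
and $M=M_a$. Thus $\delta(F)\le1$ in all cases, and Lemma~\ref{one} applies.
\end{proof}

\begin{prop}\label{main}
Let $E$ be globally generated on $\P^n$ with $c_1=3$ and $c_2\le4$.
\begin{itemize}
\item[(a)] If $n\ge3$, then $H^2(E^\vee(-1))=0$.
\item[(b)] If $H^1(E^\vee)=0$, then $E$ is almost split.
\end{itemize}
\end{prop}

\begin{proof}
We prove both parts by induction on $n$. The case $n=2$ is Lemma~\ref{plane}, so
let $n\ge3$.

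(a) By Lemma~\ref{space} we may assume $n\ge4$. Let $H=\{h=0\}$ be any hyperplane,
and let $0\to s\Oc_H\to G\to E_H\to0$ be the extension {\bf E} for $E_H$. By
induction $G$ is almost split. The dual sequence then gives
$h^1(E_H^\vee(-1))\le h^1(G^\vee(-1))\le1$. Consider
\[
H^1(E_H^\vee(-1))\to H^2(E^\vee(-2))\xrightarrow{\,h\,}H^2(E^\vee(-1))
\to H^2(E_H^\vee(-1)).
\]
The last group vanishes by induction. So for every $h\ne0$ the middle map is onto,
with kernel of dimension at most $1$. On the $n$-dimensional projective space of
hyperplanes, these maps form a surjection
\[
H^2(E^\vee(-2))\otimes\Oc(-1)\to H^2(E^\vee(-1))\otimes\Oc
\]
whose kernel has rank at most $1<n$. By {\bf D}, its target is zero.

(b) For every hyperplane $H$, part (a) and the exact sequence
\[
H^1(E^\vee)\to H^1(E_H^\vee)\to H^2(E^\vee(-1))
\]
give $H^1(E_H^\vee)=0$. By induction every $E_H$ is almost split, and
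Lemma~\ref{lift} applies.
\end{proof}

\begin{proof}[Proof of the Theorem]
We first list the bundles in Proposition~\ref{main}(b). Each summand is globally
generated and has $0\le c_1\le3$. The bundle $T(t)$ is globally generated only for
$t\ge-1$, and has $c_1=1+n(t+1)$. The bundle $\Omega(t)$ is globally generated
only for $t\ge2$, and has $c_1=n-1+n(t-2)$. On $\P^2$ we have
$\Omega(2)\cong T(-1)$, and the summand $\Omega(3)\cong T$ is excluded because
$H^1(T^\vee)\ne0$. So these bundles have the form
\begin{equation}
\tag{$**$} A\oplus R\oplus m\Oc,
\end{equation}
where $A$ is a sum, possibly empty, of line bundles of positive degree, and where
$R=0$, or $R=T(-1)$, or $R=\Omega(2)$ with $n\in\{3,4\}$.

We also use the usual cancellation of trivial summands. In an exact sequence of
vector bundles
\[
0\to N\oplus s\Oc\to P\oplus m\Oc\to E\to0
\]
we may cancel copies of $\Oc$, lowering $s$ and $m$, until the constant block
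$s\Oc\to m\Oc$ is zero. The remaining $s\Oc$ is then a subbundle of $P$. If $P$ is
a sum of line bundles of positive degree, {\bf D} applied to $P^\vee\to s\Oc$
shows that after cancellation
\begin{equation}
\tag{$\dagger$} s=0\quad\text{or}\quad 1\le s\le\rank P-n .
\end{equation}

\smallskip
I. {\bf Assume} $c_2(E)\le4$. By {\bf E} and Proposition~\ref{main}, $E=G/s\Oc$
with $G$ of the form $(**)$.

(a) $R=0$. After cancellation $s\ge1$, since $E$ is not split. As $\rank A\le3$,
$(\dagger)$ forces $n=2$, $A=3\Oc(1)$ and $s=1$. The subbundle $\Oc\subset3\Oc(1)$
is given by three independent linear forms, and the Euler sequence gives (8).

(b) $R=T(-1)$, so $A=\Oc(2)$ or $2\Oc(1)$. The Euler sequence gives a surjection
$A\oplus(m+n+1)\Oc\to G$ with kernel $\Oc(-1)$. The kernel of the composite onto
$E$ is an extension of $s\Oc$ by $\Oc(-1)$, hence is $\Oc(-1)\oplus s\Oc$. By
$(\dagger)$ all of $s\Oc$ cancels, and we get (1) or (2).

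(c) $R=\Omega(2)$. If $n=3$, then $A=\Oc(1)$ and we have (11). If $n=4$, then
$A=0$. Since $c_4(\Omega(2))=1$, the bundle $\Omega(2)$ has no nowhere vanishing
section. So all of $s\Oc$ cancels, and we get (9).

\smallskip
II. {\bf Assume} $c_2(E)\ge5$. By {\bf F} and Proposition~\ref{main}, $K^\vee$ has
the form $(**)$. It has no trivial summand, because $H^0(K)=0$. With $q=h^0(E)$, we
obtain
\[
0\to A^\vee\oplus R^\vee\to q\Oc\to E\to0 .
\]

(a) $R=0$. This is (5), (6) or (7).

(b) $R=T(-1)$, so $A=2\Oc(1)$ or $\Oc(2)$. Push the sequence out along the
inclusion $A^\vee\oplus\Omega(1)\subset A^\vee\oplus(n+1)\Oc$, whose cokernel is
$\Oc(1)$. The new middle term is an extension of $\Oc(1)$ by $q\Oc$, which splits.
Thus
\[
0\to A^\vee\oplus(n+1)\Oc\to\Oc(1)\oplus q\Oc\to E\to0 .
\]
By $(\dagger)$ all of $(n+1)\Oc$ cancels, and we get (3) or (4).

(c) $R=\Omega(2)$. This is (10) if $n=4$ and (12) if $n=3$.

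\smallskip
III. {\bf Ranks and existence.} In (1)--(7), {\bf D} applied to the dual of the
left-hand map gives $r\ge n$. In (10) the Chern polynomial of $E$ is
\[
(1-2t)(1-t)^{-5}\equiv1+3t+5t^2+5t^3\pmod{t^5},
\]
so $r\ge3$. The assertion for $r>n$ follows by applying {\bf A} repeatedly.

Every bundle in the list is a quotient of a globally generated bundle and has
$c_1=3$. By {\bf A}, a general left-hand map has locally free cokernel in (1)--(7)
when $r\ge n$, and in (10) when $r\ge4$. A bundle of type (10) and rank $4$ has
$c_4=0$, hence a nowhere vanishing section. This section lifts to $8\Oc$, as
$H^1(T(-2))=0$, so the quotient by it has type (10) and rank $3$.

Finally, the left-hand term $N$ in (1)--(7) or (10) has $H^1_*(N)=0$ and
$H^0(N)=0$. If $E$ were split, then $\operatorname{Ext}^1(E,N)=0$, and $N$ would be
a direct summand of the globally generated middle term. This is impossible, since
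$N$ has no nonzero section.
\end{proof}

\begin{thebibliography}{ACM3}

\bibitem[AM]{AM} C.~Anghel, N.~Manolache, \emph{Globally generated vector bundles
on $\P^n$ with $c_1=3$}, arXiv:1202.6261; journal version in Math. Nachr.
\textbf{286} (2013), 1407--1423.

\bibitem[ACM1]{ACM1} C.~Anghel, I.~Coand\u a, N.~Manolache, \emph{Globally
generated vector bundles on $\P^n$ with $c_1=4$}, arXiv:1305.3464; published
version in Mem. Amer. Math. Soc. \textbf{253} (2018), no.~1209.

\bibitem[ACM2]{ACM2} C.~Anghel, I.~Coand\u a, N.~Manolache, \emph{Globally
generated vector bundles with $c_1=5$ on $\P^3$}, arXiv:1805.11336.

\bibitem[ACM3]{ACM3} C.~Anghel, I.~Coand\u a, N.~Manolache, \emph{Globally
generated vector bundles with $c_1=5$ on $\P^n$, $n\ge4$}, arXiv:2002.07167.

\bibitem[B]{B} C.~B\u anic\u a, \emph{Smooth reflexive sheaves}, Rev. Roumaine
Math. Pures Appl. \textbf{36} (1991), 571--593.

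\bibitem[BV]{BV} W.~Bruns, U.~Vetter, \emph{Determinantal Rings}, Lecture Notes in
Math. 1327, Springer, 1988.

\bibitem[CE]{CE} L.~Chiodera, Ph.~Ellia, \emph{Rank two globally generated vector
bundles with $c_1\le5$}, Rend. Istit. Mat. Univ. Trieste \textbf{44} (2012),
413--422.

\bibitem[Ha]{Ha} R.~Hartshorne, \emph{Stable reflexive sheaves}, Math. Ann.
\textbf{254} (1980), 121--176.

\bibitem[Ho]{Ho} G.~Horrocks, \emph{Vector bundles on the punctured spectrum of a
local ring}, Proc. London Math. Soc. (3) \textbf{14} (1964), 689--713.

\bibitem[Huh]{Huh} S.~Huh, \emph{On triple Veronese embeddings of $\P^n$ in the
Grassmannians}, Math. Nachr. \textbf{284} (2011), 1453--1461.

\bibitem[Ma]{Ma} N.~Manolache, \emph{Globally generated vector bundles on $\P^3$
with $c_1=3$}, arXiv:1202.5988.

\bibitem[OSS]{OSS} C.~Okonek, M.~Schneider, H.~Spindler, \emph{Vector Bundles on
Complex Projective Spaces}, Progress in Math. 3, Birkh\"auser, 1980.

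\bibitem[SU1]{SU1} J.~C.~Sierra, L.~Ugaglia, \emph{On globally generated vector
bundles on projective spaces}, J. Pure Appl. Algebra \textbf{213} (2009),
2141--2146.

\bibitem[SU2]{SU2} J.~C.~Sierra, L.~Ugaglia, \emph{On globally generated vector
bundles on projective spaces II}, J. Pure Appl. Algebra \textbf{218} (2014),
174--180; arXiv:1203.0185.

\end{thebibliography}
\end{document}
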